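# A short proof of the Serre–Swan theorem for coisotropic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dippell, Menke and Waldmann identified the finitely generated regular projective modules over the coisotropic algebra $C^\infty(M,C,D)$ with certain flags of vector bundles carrying a partial connection. We give a short, self-contained proof of their theorem. We split the bundle off a trivial one over $C$, extend the two maps to $M$ arbitrarily, and remove the resulting error $r$ with the identity $(1+r)(1-r)+r^2=1$. No quotient bundle, tubular neighbourhood or dual basis lemma is needed.

## 1. Previous work and what is new

The theorem is due to Dippell, Menke and Waldmann [DMW] and extends the smooth version of Swan's theorem [S]. Their proof has five parts:

1. a theory of coisotropic index sets, a splitting lemma, and a dual basis lemma with five compatibility conditions;
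2. descent of bundles to the leaf space, using a theorem of Higgins and Mackenzie [HM], and construction of invariant complements;
3. the classical Serre–Swan theorem on $C/D$, on $M\setminus C$ and on $M$;
4. identification of a bundle near $C$ with a pullback along a tubular neighbourhood, followed by the gluing of four families of dual bases;
5. separate geometric verifications of fullness and essential surjectivity.

Dippell [D] and Dippell–Kern [DK] later proved a related "constraint Serre–Swan theorem". It concerns different categories: strong constraint modules, and bundles whose distinguished subbundles are defined only over $C$. I know of no other proof of the theorem of [DMW].

**What is new** is the proof below. Its main step is Proposition 4, which replaces the tubular neighbourhood and the gluing by one algebraic identity. The input for that step is a single partition-of-unity lemma, applied twice. Descent is not needed, the algebra reduces to Lemma 1, and the equivalence follows formally. Section 4, which is not part of the proof, uses the same argument to give a necessary and sufficient condition for the theorem to hold when $D$ is not simple.

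**Credit for the ingredients.** Proving a Serre–Swan theorem through retracts of trivial objects is classical [S; K, §I.6]. Lemma 2 is the image construction of [DMW], who also use ODE theory for the smoothness of transport. The identity in Proposition 4 is familiar from the Whitehead lemma and Milnor patching [M, §2], but no patching theorem is used.

We use no result of [DMW], nor the classical Serre–Swan theorem. Besides partitions of unity, the local form of submersions and smooth dependence of ODE solutions on parameters, we need two textbook facts.

* **(Ext)** A smooth section of a vector bundle along a closed embedded submanifold extends to the whole manifold. (Extend in slice charts and use a partition of unity.)
* **(Cov)** Every open cover of a manifold has an open refinement that is the union of finitely many families, each consisting of pairwise disjoint sets [GHV, Ch. I, §1].

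## 2. The statement

We recall the setting of [DMW]. Manifolds are Hausdorff and second countable. Vector bundles are real and have constant rank. Bundle maps are smooth and cover the identity.

Let $C\subseteq M$ be an embedded submanifold and $D\subseteq TC$ a smooth integrable distribution, possibly singular. The leaf space $C/D$ has the quotient topology. We call $D$ *simple* if $C/D$ is a manifold and the projection $\pi\colon C\to C/D$ is a submersion. In that case $D=\ker T\pi$, and the fibres of $\pi$ are the leaves, so they are connected.

**Bundles.** A *$D$-connection* on a bundle over $C$ is the restriction of a covariant derivative to directions in $D$. It is *holonomy-free* if parallel transport along paths in a leaf depends only on the endpoints. Let $X$ range over the vector fields tangent to $D$. A section is *parallel* if all $\nabla_X$ annihilate it, a bundle map is *parallel* if it commutes with all $\nabla_X$, and a subbundle is *invariant* if all $\nabla_X$ preserve its sections.

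An object $E=(E_T,E_N,E_0,\nabla)$ of $\mathsf{Vect}_3(M,C,D)$ consists of

* a bundle $E_T$ over $M$ and a subbundle $E_N\subseteq E_T$ over $M$;
* a holonomy-free $D$-connection $\nabla$ on $E_N|_C$ and an invariant subbundle $E_0\subseteq E_N|_C$.

A morphism $E\to E'$ is a bundle map $E_T\to E'_T$ that sends $E_N$ into $E'_N$, sends $E_0$ into $E'_0$, and is parallel on $E_N|_C$. Linear combinations of morphisms are morphisms.

**Modules.** The coisotropic algebra $A=C^\infty(M,C,D)$ is the triple
$$A_T=C^\infty(M),\qquad A_N=\{f\in A_T: f|_C\text{ is constant on leaves}\},\qquad A_0=\{f\in A_T: f|_C=0\}.$$
An *$A$-module* $P$ consists of an $A_T$-module $P_T$, $A_N$-modules $P_0\subseteq P_N$ with $P_NA_0\subseteq P_0$, and an $A_N$-linear map $\iota\colon P_N\to P_T$. A morphism $P\to P'$ is a pair of module maps $(\phi_T,\phi_N)$ with $\phi_T\iota=\iota\phi_N$ and $\phi_N(P_0)\subseteq P'_0$.

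The *regular epimorphisms* are the morphisms that are surjective on all three components. (Coequalizers are formed by taking quotients of the $T$- and $N$-components and the image of the $0$-component.) A module is *regular projective* if morphisms out of it lift through regular epimorphisms. It is *finitely generated* if it receives a regular epimorphism from one of the free modules
$$F(n,l,k)=\bigl(A_T^{\,n},\ A_N^{\,l},\ A_N^{\,k}\oplus A_0^{\,l-k}\bigr),\qquad n\ge l\ge k\ge0,$$
where $\iota$ is the inclusion in the first $l$ coordinates. Let $\mathsf{Proj}(A)$ be the category of finitely generated regular projective modules.

**Sections.** The functor $\Gamma$ sends an object $E$ to the $A$-module
$$\begin{aligned}
(\Gamma E)_T&=\{\text{smooth sections of }E_T\},\\
(\Gamma E)_N&=\{\text{smooth sections }s\text{ of }E_N\text{ with }s|_C\text{ parallel}\},\\
(\Gamma E)_0&=\{s\in(\Gamma E)_N: s|_C\text{ takes values in }E_0\}.
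\end{aligned}$$
It acts on morphisms by composition.

> **Theorem** [DMW]. Assume that $M$ and $C/D$ are connected.
>
> **(a)** Every module in $\mathsf{Proj}(A)$ is isomorphic to $\Gamma E$ for some object $E$. One can arrange that $E_0$ has an invariant complement in $E_N|_C$.
>
> **(b)** If $C$ is closed and $D$ is simple, then $\Gamma$ is an equivalence of categories
> $$\mathsf{Vect}_3(M,C,D)\longrightarrow\mathsf{Proj}(A).$$

## 3. The proof

An object $E$ is a *retract* of $S$ if there are morphisms $i\colon E\to S$ and $q\colon S\to E$ with $qi=1$.

We write $\underline{\mathbb R}^n$ for a trivial bundle, with the trivial connection $d$ where one is needed. For $k\le n$ we regard $\mathbb R^k$ as the first $k$ coordinates of $\mathbb R^n$. The *standard objects* are
$$S(n,l,k)=(M\times\mathbb R^n,\ M\times\mathbb R^l,\ C\times\mathbb R^k,\ d).$$
By the definitions, $\Gamma S(n,l,k)=F(n,l,k)$.

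### Standard objects and their retracts

**Lemma 1.** *The modules in $\mathsf{Proj}(A)$ are exactly the retracts of the modules $F(n,l,k)$. The functor $\Gamma$ is fully faithful on standard objects.*

*Proof.* Consider a morphism $\phi\colon F(n,l,k)\to P$. The map $\phi_N$ sends the basis to elements $x_1,\dots,x_l\in P_N$. The map $\phi_T$ must send the first $l$ basis vectors to $\iota x_1,\dots,\iota x_l$, and may send the others anywhere in $P_T$. Since $P_NA_0\subseteq P_0$, the condition on $0$-components says exactly that $x_1,\dots,x_k\in P_0$. Thus
$$\operatorname{Hom}(F(n,l,k),P)=P_0^{\,k}\times P_N^{\,l-k}\times P_T^{\,n-l}.\tag{1}$$
Such lists lift through regular epimorphisms. Hence $F(n,l,k)$ and its retracts lie in $\mathsf{Proj}(A)$. Conversely, if $P\in\mathsf{Proj}(A)$, then a regular epimorphism $F(n,l,k)\to P$ splits.

A bundle map $\underline{\mathbb R}^n\to E_T$ is a list of $n$ sections. It is a morphism $S(n,l,k)\to E$ exactly when the first $l$ lie in $(\Gamma E)_N$ and the first $k$ lie in $(\Gamma E)_0$. These are the lists (1) for $P=\Gamma E$. ∎

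**Lemma 2.** *Let $M$ and $C/D$ be connected, and let $e$ be an idempotent endomorphism of a standard object $S$. Then there are an object $E$ and morphisms $i\colon E\to S$, $q\colon S\to E$ with $qi=1$ and $iq=e$. Moreover, $E_0$ has an invariant complement in $E_N|_C$.*

*Proof.* Let $E_T,E_N,E_0$ be the images under $e$ of the three bundles of $S=S(n,l,k)$. The restriction $e_N$ of $e$ to $\underline{\mathbb R}^l$ is parallel on $C$, so its matrix is constant on leaves. Along each leaf, $E_N$ and $E_0$ are therefore fixed subspaces of $\mathbb R^l$.

The rank of an idempotent equals its trace. Hence the ranks of $E_T$ and $E_N$ are locally constant on $M$, and the rank of $E_0$ descends to a locally constant function on $C/D$. All three ranks are thus constant, and the images are subbundles.

Let $\nabla$ be the restriction to $D$ of the covariant derivative $e_N\circ d$ on $E_N|_C$. Along leaves it equals $d$. So it is holonomy-free, and it preserves both $E_0$ and the Euclidean orthogonal complement of $E_0$ in $E_N|_C$. Take $i$ to be the inclusion and $q=e$. ∎

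### Every object is such a retract

Let $V$ be a bundle with a subbundle $W$. A *retraction for $(V,W)$* is a pair of bundle maps $i\colon V\to\underline{\mathbb R}^n$ and $q\colon\underline{\mathbb R}^n\to V$ such that, for some $k\le n$,
$$qi=1,\qquad i(W)\subseteq\underline{\mathbb R}^k,\qquad q(\underline{\mathbb R}^k)\subseteq W.$$
We call $(n,k)$ its *type*. It is *parallel* if $i$ and $q$ are.

**Lemma 3.** *Let $\pi\colon Y\to B$ be a surjective submersion with connected fibres. Let $V\to Y$ carry a holonomy-free $(\ker T\pi)$-connection, and let $W\subseteq V$ be invariant. Then $(V,W)$ has a parallel retraction.*

For $\pi=\mathrm{id}$ the conditions on the connection are vacuous, and the lemma says that every pair $(V,W)$ has a retraction.

*Proof.* Let $v$ and $w$ be the ranks of $V$ and $W$.

*Parallel frames.* Each point of $B$ has a neighbourhood $U$ with a section $\sigma\colon U\to Y$ of $\pi$ and a frame of $\sigma^*V$ whose first $w$ members span $\sigma^*W$. Transport this frame along the fibres of $\pi$. This is well defined because the connection is holonomy-free. We obtain a frame of $V$ over $\pi^{-1}(U)$, parallel along the fibres. Its first $w$ members span $W$, because $W$ is invariant.

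We check that each member $s$ is smooth. Work in a chart $Z\cong U'\times\mathbb R^f$ of $\pi^{-1}(U)$ in which $\pi$ is the first projection. Suppose $s$ is smooth along a local section $\gamma$ of $\pi$ through a point $(b_0,z_0)\in Z$. For $b$ near $b_0$, the vector $s(b,z)$ is the transport of $s(\gamma(b))$ along the straight segment from $\gamma(b)$ to $(b,z)$. By smooth dependence of linear ODEs on parameters, $s$ is then smooth near all of $\{b_0\}\times\mathbb R^f$.

Consequently, the set of points of the fibre $\pi^{-1}(b_0)$ near which $s$ is smooth contains $\sigma(b_0)$ and is closed as well as open in that fibre. So it is the whole fibre.

*Partition of unity.* Call an open set $U\subseteq B$ *good* if over $\pi^{-1}(U)$ there is a parallel isomorphism $V\to\underline{\mathbb R}^v$ taking $W$ onto $\underline{\mathbb R}^w$. We have shown that good sets cover $B$. Open subsets and disjoint unions of good sets are good. By (Cov), finitely many good sets $U_\alpha$ cover $B$. Let $\tau_\alpha$ be the corresponding isomorphisms.

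Normalize a partition of unity to get smooth functions $\rho_\alpha$ on $B$, supported in $U_\alpha$, with $\sum_\alpha\rho_\alpha^2=1$. Put
$$i(x)=\bigl((\rho_\alpha\circ\pi)\,\tau_\alpha x\bigr)_\alpha,\qquad q\bigl((a_\alpha)_\alpha\bigr)=\sum_\alpha(\rho_\alpha\circ\pi)\,\tau_\alpha^{-1}a_\alpha,$$
with each term extended by zero. Then $qi=1$. Both maps are parallel, because $\rho_\alpha\circ\pi$ is constant on fibres. They carry $W$ and $\bigoplus_\alpha\underline{\mathbb R}^w$ into each other. Reordering the coordinates finishes the proof. ∎

**Proposition 4.** *Let $C$ be closed, and let $E$ be an object for which $(E_N|_C,E_0)$ has a parallel retraction. Then $E$ is a retract of a standard object.*

*Proof.* Let the parallel retraction have type $(n,k)$. By (Ext), extend its two maps in any way to maps $i\colon E_N\to\underline{\mathbb R}^n$ and $q\colon\underline{\mathbb R}^n\to E_N$ over $M$. Extend $i$ to $E_T$ by zero on a complement of $E_N$. The conditions involving $E_0$ and $\nabla$ concern only points of $C$, so we have morphisms
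$$E\xrightarrow{\ i\ }S(n,n,k)\xrightarrow{\ q\ }E.$$
The error $r=1-qi$ is an endomorphism of $E$ that vanishes on $E_N|_C$.

By Lemma 3 for $\pi=\mathrm{id}_M$, the pair $(E_T,E_N)$ has a retraction $(j,p)$, of type $(m,l)$ say. The maps $j$ and $p$ need not be morphisms. However, $jr$ and $rp$ carry $E_N$ and $\underline{\mathbb R}^l$ into each other, and *over $C$ they vanish on these subbundles*. The conditions involving $E_0$ and $\nabla$ therefore hold trivially, and we have morphisms
$$E\xrightarrow{\ jr\ }S(m,l,0)\xrightarrow{\ rp\ }E.$$
Since $qi=1-r$ and $pj=1$,
$$\bigl((1+r)q\bigr)\circ i+(rp)\circ(jr)=(1+r)(1-r)+r^2=1.$$
Thus $E$ is a retract of $S(n,n,k)\oplus S(m,l,0)\cong S(n+m,n+l,k)$. ∎

### Proof of the theorem

**(a)** Let $P\in\mathsf{Proj}(A)$. By Lemma 1 there are a standard object $S$ and morphisms $\alpha\colon P\to\Gamma S$, $\beta\colon\Gamma S\to P$ with $\beta\alpha=1$. By the same lemma, $\alpha\beta=\Gamma e$ for an idempotent endomorphism $e$ of $S$. Take $E,i,q$ from Lemma 2. Then $(\Gamma q)\alpha\colon P\to\Gamma E$ and $\beta(\Gamma i)\colon\Gamma E\to P$ are mutually inverse, since their composites are $\beta\alpha\beta\alpha=1$ and $\Gamma(qiqi)=1$.

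**(b)** By Lemma 3 for $C\to C/D$ and Proposition 4, every object is a retract of a standard object. Hence $\Gamma$ takes values in $\mathsf{Proj}(A)$ by Lemma 1. It is essentially surjective by (a).

Let $E$ and $E'$ be retracts of standard objects $S$ and $S'$, through $(i,q)$ and $(i',q')$. Given $\phi\colon\Gamma E\to\Gamma E'$, Lemma 1 provides a unique $\Psi\colon S\to S'$ with
$$\Gamma\Psi=(\Gamma i')\,\phi\,(\Gamma q).$$
Then $\Gamma(q'\Psi i)=\phi$, so $\Gamma$ is full. If $\Gamma\Phi=\phi$, uniqueness gives $i'\Phi q=\Psi$, and hence $\Phi=q'\Psi i$. So $\Gamma$ is faithful. ∎

## 4. A by-product: non-simple distributions

The introduction of [DMW] asks when the equivalence survives for non-simple $D$. In our proof simplicity enters only through Lemma 3, and this leads to a criterion.

**Corollary 5.** *Let $C$ be closed, let $M$ and $C/D$ be connected, and let $D$ be any smooth integrable distribution. Then $\Gamma$ is an equivalence onto $\mathsf{Proj}(A)$ if and only if, for every object $E$, finitely many global parallel sections span all fibres of $E_N|_C$.*

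*Proof.* If $\Gamma$ is an equivalence, Lemma 1 shows that every $E$ is a retract of some $S(n,l,k)$. The images of the $l$ constant basis sections are parallel on $C$ and span $E_N|_C$.

Conversely, spanning sections define a parallel surjection $u\colon\underline{\mathbb R}^n\to E_N|_C$. Transport in leaves commutes with $u$ and preserves $E_0$. So the subbundles $K=\ker u$ and $L=u^{-1}(E_0)$ are constant along leaves. Hence the right inverse $t=(u|_{K^\perp})^{-1}$ is parallel, as are the orthogonal projections $p_0$ onto $L\cap K^\perp$ and $p_1$ onto $L^\perp$. The maps
$$i=(p_0t,\ p_1t),\qquad q(a,b)=u(p_0a+p_1b)$$
form a parallel retraction for $(E_N|_C,E_0)$ of type $(2n,n)$. Proposition 4 and the proof of (b) now apply. ∎

The criterion can fail. Let $M=C$ be the $2$-torus, and let $D$ be spanned by a constant vector field $X$ of irrational slope. Take $E_T=E_N=\underline{\mathbb R}$, $E_0=0$ and $\nabla_Xf=Xf+f$. The leaves are lines, so $\nabla$ is holonomy-free. A parallel section is bounded and is a multiple of $e^{-t}$ along each flow line, so it vanishes. Thus $\Gamma E=\Gamma S(1,0,0)$, although $E\not\cong S(1,0,0)$.
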